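\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable solutions of the Painlev\'e model]{Stable solutions of the Painlev\'e phase transition model have flat walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized second Painlev\'e equation $\Delta y-x_1y-2y^3=0$ in $\R^{n+1}$ is a phase transition model whose pure phases are the Hastings-McLeod solutions $\pm h(x_1)$. We prove a counterpart of the stable De Giorgi conjecture for this equation. If $n\leq5$, the nodal set of every stable solution other than $\pm h$ converges as $x_1\to-\infty$, uniformly and at an algebraic rate, to a family of parallel hyperplanes. Nothing is assumed on the energy or on the number of interfaces. The same holds for monotone solutions if $n\leq6$, without any assumption on their limits. A solution with a single wall is the connecting solution of Clerc, Kowalczyk and Smyrnelis, and a solution whose walls are far enough apart depends on two variables only.
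\end{abstract}

\maketitle

\section{Stable transitions in the Allen-Cahn and Painlev\'e models}

The Allen-Cahn equation
\begin{equation}\label{ac}
\Delta u=u^3-u\qquad\text{in }\R^n
\end{equation}
describes two phases $\pm1$ separated by an interface. Its basic solutions are the planar layers $\tanh((x\cdot e+b)/\sqrt2)$, $|e|=1$. A solution is \emph{minimal} if no compactly supported perturbation lowers its energy, and \emph{stable} if the second variation of the energy is nonnegative. Minimal solutions are stable, and so are solutions which are strictly monotone in some direction.

De Giorgi asked whether bounded monotone solutions are planar when $n\leq8$. This was proved for $n=2$ in \cite{GG} and for $n=3$ in \cite{AC}, and it is false for $n\geq9$ \cite{DKW}. Savin \cite{Sa} classified the minimal solutions for $n\leq7$, and obtained the conjecture for solutions with limits $\pm1$. Stable solutions are much harder to classify, because stability gives no evident bound on the energy and allows many layers to accumulate. They were classified only in 2026: for $n=3$ in \cite{L1,CFFFS}, under an energy bound in \cite{L2} (following \cite{FS} for $n=4$), and in general in \cite{OAI}. We shall use this last result and its geometric counterpart, both of which are recent preprints.

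\begin{thmA}[\cite{OAI}]
A stable solution $u:\R^7\to[-1,1]$ of \eqref{ac} is $\pm1$ or a planar layer.
\end{thmA}

\begin{thmB}[\cite{HLW}]
A complete, connected, two-sided, stable minimal hypersurface immersed in $\R^7$ is a hyperplane.
\end{thmB}

The generalized second Painlev\'e equation is
\begin{equation}\label{pain}
\Delta y-x_1y-2y^3=0,\qquad x=(x_1,x')\in\R\times\R^n .
\end{equation}
It gives the local profile of a Bose-Einstein condensate, or of an illuminated nematic film, near the edge of the ordered region. Its energy density is $\frac12(|\nabla y|^2+x_1y^2+y^4)$, so that $y$ is stable when
\[
\int|\nabla\varphi|^2+(x_1+6y^2)\varphi^2\geq0,\qquad\forall\varphi\in C_0^\infty(\R^{n+1}).
\]
The pure phases are $\pm h(x_1)$, where $h>0$ is the Hastings-McLeod solution \cite{HM}. It decreases to $0$ like the Airy function at $+\infty$, and $h=\sqrt{|x_1|/2}\,(1+O(|x_1|^{-3}))$ at $-\infty$, where the expansion may be differentiated. Clerc, Kowalczyk and Smyrnelis \cite{CKS} constructed the analogue of the planar layer: a solution $Y(x_1,x_2)$, odd in $x_2$, with $Y_{x_2}>0$ and $Y\to\pm h$ as $x_2\to\pm\infty$. Sourdis \cite{So} showed that $Y$ is minimal, and vector valued versions are studied in \cite{Sm}. It is suggested in \cite{CKS} that the theory of \eqref{pain} should parallel that of \eqref{ac}, and it is asked there whether $\pm h$ and $Y$ account for all minimal solutions when $n\leq7$. Our purpose is to treat the much larger class of stable solutions.

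\begin{theorem}\label{main}
Let $y\not\equiv\pm h$ be an entire solution of \eqref{pain}. Assume that either $n\leq5$ and $y$ is stable, or $n\leq6$ and $y_{x_{n+1}}>0$. Then there is a unit vector $\n\in\R^n$ with the following properties, in which $T$, $C_\gamma$, $D$ do not depend on $y$.
\begin{itemize}
\item[(i)] In $\{x_1<-T\}$, the nodal set of $y$ is a nonempty, locally finite union of disjoint smooth graphs $\{x'\cdot\n=f_i\}$ over $\{x_1<-T,\ x'\cdot\n=0\}$, called \emph{walls}. There are numbers $b_i$ such that
\[
|f_i-b_i|\leq C_\gamma|x_1|^{-\gamma},\qquad\forall\gamma\in(0,1/2),
\]
and $\nabla f_i\to0$ uniformly as $x_1\to-\infty$.
\item[(ii)] If there is only one wall, then $y=\pm Y(x_1,x'\cdot\n-b)$ for some $b\in\R$.
\item[(iii)] If $|b_i-b_j|\geq D$ for $i\neq j$, then $y$ depends only on $x_1$ and $x'\cdot\n$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
{\rm(a)} For $n\leq5$, every minimal solution of \eqref{pain} is $\pm h$ or $Y(x_1,x'\cdot\n+b)$.

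{\rm(b)} For $n\leq6$, a solution with $y_{x_{n+1}}>0$ is of the form $Y(x_1,x'\cdot\n+b)$, unless it has at least two walls and $\n$ is orthogonal to the $x_{n+1}$ axis. In particular it is of this form if one of its two limits as $x_{n+1}\to\pm\infty$ has no zero in some half-space $\{x_1<-T'\}$.
\end{corollary}

Set $t=-x_1$. At depth $t\gg1$ an interface has thickness $t^{-1/2}$ and surface tension $t^{3/2}$, so the geometric problem behind \eqref{pain} is the weighted area $\int_\Sigma t^{3/2}$. Such functionals are studied in \cite{Di,GPV}. Their critical points behave like minimal hypersurfaces of dimension $n+\frac32$. The cone $\{3|x'|^2=2(n-1)t^2\}$ is a stable critical point as soon as $n+\frac32\geq4+2\sqrt2$, that is $n\geq6$ (cf. \cite{Di}). Thus $n\leq5$ is the full range in which the geometric problem is rigid. The weight also explains why the theorem allows several walls. Since $\int^\infty t^{-3/2}dt<\infty$, a force acting near the edge moves a wall by a bounded amount only, so the attraction between two walls need not destabilize them.

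Theorems A and B give a curvature bound $C/t$ for the interfaces. This bound is scale invariant, and it says nothing about the number of sheets or about the way they are joined near the edge. The main point of the proof is to bound this number. Two adjacent sheets which are very close produce a positive Jacobi field, as in \cite{CM}. We show that on a curved sheet such a field cannot stay above $t^{-1/2}$, so that the sheets would come closer than their own thickness. For this we need a Simons type inequality for the largest principal curvature, and a theorem on flat ends which requires no area bound. The distance between sheets is also used in \cite{OAI}, through a penalized reach function.

We do not decide whether the numbers $b_i$ are always distinct, nor whether (iii) remains true for closely spaced walls. A positive answer to the second question would remove the exceptional case from Corollary \ref{cor} (b).

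\section{Limits of the nodal set}\label{s2}

After adding dummy variables, we may and do assume that $n=6$, $y\not\equiv\pm h$ is stable, and $y_{x_7}\geq0$. Constants never depend on $y$, and in compactness arguments the solution may change along the sequence. We write $o(1)$ for a quantity tending to $0$ uniformly as $t=-x_1\to\infty$. The $t$ direction is called vertical. We set
\[
a=\tfrac32,\qquad \ell=1/h(x_1)\sim\sqrt{2/t},\qquad Z=\{y=0\}.
\]

On a hypersurface with unit normal $\nu$, let $A=\nabla\nu$, $H=\operatorname{tr}A$, $v=\partial_\nu t$, and let $\tau$ be the tangential gradient of $t$, so that $|\tau|^2=1-v^2$. Put
\[
dm=t^a\,d\mathcal H^6,\qquad\D=\Delta+\frac at\,\tau\cdot\nabla,\qquad\omega^2=t^2|A|^2+av^2,\qquad J=\D+\frac{\omega^2}{t^2}.
\]
A \emph{leaf} is a connected oriented hypersurface $\Sigma$ immersed in $\{t>0\}$, complete for the hyperbolic metric $t^{-2}|dx|^2$, such that
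\begin{equation}\label{leaf}
H+\frac{av}t=0,\qquad\omega\leq C_0,\qquad\int\frac{\omega^2}{t^2}g^2\,dm\leq\int|\nabla g|^2dm,\quad\forall g\in C_0^\infty(\Sigma).
\end{equation}
Thus leaves are stable critical points of the weighted area. \emph{Rescaling at $p$} means applying the horizontal translation and the dilation which send $p$ to $(t,x')=(1,0)$. Pointed convergence of hypersurfaces means convergence of the intrinsic balls around the base points.

\begin{theorem}\label{limits}
There are constants $T$, $C_0$ such that $Z\cap\{t>T\}$ is smooth, and a function $d$ on this set with $t^{-1/2}\leq d\leq t$, for which the following holds. Let $p_j\in Z$, $t(p_j)\to\infty$, and let $Z_j$ be the rescaling of $Z$ at $p_j$. Up to a subsequence:
\begin{itemize}
\item[(i)] $(Z_j,p_j)$ converges in $C^1$ to a leaf $\Sigma$ with $\nu_7\geq0$. Two leaves obtained from $Z_j$ with different base points are disjoint or share an open set.
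\item[(ii)] If $d(p_j)/t(p_j)\to0$, there is $\phi>0$ on $\Sigma$ with $J\phi=0$, and $\limsup d(q_j)/d(p_j)\leq C\phi(q)$ whenever $q_j\to q\in\Sigma$ in this pointed convergence.
\item[(iii)] If $d/t$ is bounded below on $Z_j$, uniformly on compact subsets of $\{t>0\}$, then the areas of $Z_j$ are locally bounded.
\end{itemize}
\end{theorem}

For \eqref{ac} such a statement would follow from the second order estimates of Wang and Wei \cite{WW}. We need less than these estimates, and we give a direct proof which avoids the Toda system.

\begin{lemma}\label{comp}
Every entire solution of \eqref{pain} satisfies $|y|\leq h$. There is $X$ such that two entire solutions satisfy $y\leq\tilde y$ everywhere, provided that they do so on
\[
\mathcal K(y,\tilde y)=\{x_1\leq X,\ y\geq-0.9h,\ \tilde y\leq0.9h\}.
\]
\end{lemma}

\begin{proof}
The operator $-\partial_1^2+x_1+2h^2$ is nonnegative, since it annihilates $h>0$. As $x_1+4h^2\to\infty$ at both ends, $-\partial_1^2+x_1+4h^2$ has a positive first eigenvalue. Hence, for $X$ large,
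\begin{equation}\label{V}
-\Delta+V\geq c>0,\qquad V=x_1+4h^2\one_{\{x_1\leq X\}}.
\end{equation}
Testing with $ge^{-|x|/R}$, $R\gg1$, shows that a function $g\geq0$ of polynomial growth with $\Delta g\geq Vg$ vanishes. The Keller-Osserman estimate gives $|y|\leq C(1+|x_1|)^{1/2}$. By Kato's inequality we may take $g=(|y|-h)^+$, and then $g=(y-\tilde y)^+$.
\end{proof}

By the strong maximum principle, $u=y/h$ takes values in $(-1,1)$. It is a stable critical point of
\begin{equation}\label{Eu}
\frac12\int h^2|\nabla u|^2+h^4(1-u^2)^2 .
\end{equation}
By Theorem A and compactness,
\begin{equation}\label{micro}
u(p+\ell x)\text{ is $o(1)$-close in $C^2_{\rm loc}$ to $\pm1$ or to some }\tanh(x\cdot e+b),\ |e|=1.
\end{equation}
In particular $Z$ is smooth for $t$ large, and we orient it by $\nabla y$. The usual barriers give
\begin{equation}\label{expo}
1-u^2+\ell|\nabla u|\leq C\exp\big(-c\min\{\dist(\cdot,Z),t\}/\ell\big).
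\end{equation}

Fix a small $\epsilon_0>0$. A radius $r\in[\ell,\epsilon_0t]$ is \emph{admissible} at $p\in Z$ if the normal lines of $Z\cap B_{100r}(p)$ make an angle at most $\epsilon_0$ with the normal line at $p$. In coordinates $(\xi,z)\in\R^6\times\R$ adapted to this line, $Z\cap B_{50r}(p)$ then lies on ordered graphs $z=f_i(\xi)$ with $|\nabla f_i|\leq2\epsilon_0$, which we call sheets. By \eqref{micro}, every fixed multiple of $\ell$ is admissible for $t$ large, and $\ell/(f_{i+1}-f_i)=o(1)$.

\begin{lemma}\label{meancurv}
Let $r$ be admissible at $p$, with $t(p)$ large. For every sheet $\Gamma$, $q\in\Gamma\cap B_{10r}(p)$ and $\ell\leq\rho\leq10r$,
\[
\int_{\Gamma\cap B_\rho(q)}\Big|H+\frac{av}t\Big|\,d\mathcal H^6\leq C\ell\rho^4 .
\]
\end{lemma}

\begin{proof}
We take $\ell(p)$ as unit of length and replace $h$ by $\ell(p)h$. With $\epsilon=\ell/t$, we have $0.9\leq h\leq1.1$ and $|h^{(k)}|\leq C_k\epsilon^k$ in the region considered. Let $w=\operatorname{artanh}u$, $s=1-u^2$, and let $P=h^2-|\nabla w|^2$, which is a form of Modica's function \cite{Mo}. Then
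\begin{equation}\label{w}
\Delta w+2\frac{h'}hw_1=-2uP.
\end{equation}
Harnack's inequality for $1\pm u$ bounds $\nabla w$, and hence all higher derivatives of $w$. Let $d\mu=h^2s^2dx$, and let $\Delta_\mu$ be the associated weighted Laplacian. Stability with $\varphi=hs\eta$ reads
\begin{equation}\label{stabw}
\int2sP\eta^2d\mu\leq\int|\nabla\eta|^2d\mu.
\end{equation}
Differentiating \eqref{w} gives
\begin{equation}\label{wi}
\Delta_\mu w_i+2sPw_i=-\delta_{i1}\big(4uhh'+2(h'/h)'w_1\big).
\end{equation}
Since $\frac12\Delta_\mu h^2=-4uhh'w_1+O(\epsilon^2)$, the terms of order $\epsilon$ cancel in the equation for $P$:
\begin{equation}\label{P}
-\tfrac12\Delta_\mu P+2s|\nabla w|^2P=|\nabla^2w|^2+O(\epsilon^2).
\end{equation}
Multiply \eqref{P} by $\eta^2$ and integrate. We use $|\nabla w|^2P\leq h^2P$, then \eqref{stabw} for $h\eta$, and $|\nabla P|\leq C(|\nabla^2w|+\epsilon)$. This bounds $\int|\nabla^2w|^2\eta^2d\mu$. Applying next Kato's inequality to \eqref{P}, we obtain the following variant of the inequality of Sternberg and Zumbrun \cite{SZ}:
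\begin{equation}\label{key}
\int\big(|\nabla^2w|^2+s|\nabla w|^2|P|\big)\eta^2d\mu\leq C\int\big(|\nabla\eta|^2+\epsilon^2\eta^2\big)d\mu .
\end{equation}

To isolate one sheet, take a smooth $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[\frac12,\infty)$. Between the sheets $k$ and $k+1$ set $I=k+\theta(\partial_z|w|)$. By \eqref{micro}, $I=k$ within distance $1$ of the sheet $k$. So $I$ is Lipschitz, and $|\nabla I|\leq C|\nabla^2w|$. If $\Gamma$ is the sheet $i$, we choose $\eta=\zeta e^{-\delta|I-i|}$ in \eqref{key}, where $\zeta$ is a cutoff between $B_{2\rho}(q)$ and $B_{3\rho}(q)$. For a small fixed $\delta$, the term containing $\nabla I$ is absorbed on the left. By \eqref{expo}, each region between consecutive sheets has $\mu$-measure at most $C\rho^6$ in $B_{3\rho}(q)$. Summing a geometric series, we find
\begin{equation}\label{one}
\int_{B_{2\rho}(q)\cap\{\dist(\cdot,\Gamma)<1\}}|\nabla^2w|^2+|P|\leq C\rho^4.
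\end{equation}

By \eqref{wi} and \eqref{P}, the vector $U=(\nabla^2w,P)$ satisfies $|\Delta U|\leq C(|\nabla U|+|U|+\epsilon)$. Hence $\sup_{B_{1/2}}|U|^2\leq C\int_{B_1}|U|^2+C\epsilon^2$. Interior estimates for \eqref{P} now give
\[
|P(x)|+|\nabla P(x)|\leq C\int_{B_1(x)}(|\nabla^2w|^2+|P|)+C\epsilon^2 .
\]
Finally, on $\Gamma$ we have $|\nabla w|H=\Delta w-w_{\nu\nu}$ and $2|\nabla w|w_{\nu\nu}=\partial_\nu(h^2-P)$. Thus \eqref{w} yields $H+3\partial_\nu\log h=O(|P|+|\nabla P|)$, while $3\partial_\nu\log h=av/t+O(\epsilon^2)$. We integrate over $\Gamma\cap B_\rho(q)$ and use \eqref{one}.
\end{proof}

\begin{lemma}\label{approx}
Let $r$ be admissible at $p$, with $t(p)$ large. For every sheet $f_i$ meeting $B_r(p)$ there is a graph $\hat f_i$ over $\{|\xi|<2r\}$ which solves $H+av/t=0$, with $|\nabla\hat f_i|\leq C\epsilon_0$ and $\int|f_i-\hat f_i|\leq C\ell r^6$. On $\{|\xi|<r\}$,
\[
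|f_i-\hat f_i|\leq C\ell\log t,\qquad0<\frac{\ell}{\hat f_{i+1}-\hat f_i}=o(1),
\]
and $\sup|\nabla f_i-\nabla\hat f_i|\to0$ as $r/\ell\to\infty$.
\end{lemma}

\begin{proof}
Again let $\ell=1$, and write $f=f_i$. We modify the equation for graphs at slopes larger than $1$ and heights larger than $10r$, so that it is uniformly elliptic with small Lipschitz lower order terms. Let $\hat f_\rho$ be its solution with boundary values $f$ on a disc of radius $\rho\in[1,4r]$. By interior estimates $|\nabla\hat f_\rho|\leq C\epsilon_0$ on the concentric disc of radius $\rho/2$, so that the modification is inactive there. The difference $f-\hat f_\rho$ vanishes on the boundary and solves a linear uniformly elliptic equation in divergence form. By Lemma \ref{meancurv}, its right hand side has $L^1$ norm at most $C\rho^4$. By duality with the $L^\infty$ estimate, the mean of $|f-\hat f_\rho|$ is at most $C$. We take $\hat f_i=\hat f_{4r}$.

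For concentric discs, interior estimates for $g=\hat f_\rho-\hat f_{2\rho}$ give $|g|+\rho|\nabla g|\leq C$ at the centre. For fixed $L\geq1$, \eqref{micro} shows that $f$ is $o(1)$-close in $C^1$ to an affine function on each disc of radius $L$. So $|f-\hat f_L|\leq C$ and $|\nabla f-\nabla\hat f_L|\leq C/L+o(1)$ at the centre. Summing over dyadic radii from $L$ to $r$ gives the two pointwise estimates for $f_i-\hat f_i$.

Finally, suppose that $f_{i+1}-f_i\geq M\gg1$. Then $(M-\hat f_{i+1}+\hat f_i)^+$ has bounded mean, and it is a subsolution of a linear equation with right hand side $O(\epsilon^2M)$. By the local maximum principle it is at most $C+C\epsilon_0^2M\leq M/2$ on $\{|\xi|<r\}$.
\end{proof}

Two graphs $\hat f$ which approximate the same sheet in overlapping charts of comparable size $r$ differ by $O(\ell)$ in the mean. Hence their derivatives of order $k$ differ by $O(\ell r^{-k})$.

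\begin{proof}[Proof of Theorem \ref{limits}]
\emph{Step 1.} Dilate $Z$ about $p_j$ by a factor $1/r_j$, where $r_j/\ell\to\infty$ and either $r_j=t(p_j)$ or $r_j/t(p_j)\to0$. In the second case the weight disappears in the limit. Assume that on compact sets all the zeros have admissible radii at least $cr_j$. By Lemma \ref{approx}, a subsequence has a pointed $C^1$ limit $\Sigma$, which is smooth, complete, and critical for the (weighted) area. We claim that $\Sigma$ is stable.

Suppose first that the next sheet on one side of $p_j$ is at distance $o(r_j)$. In each chart $\hat f_{i+1}-\hat f_i$ is a positive solution of a linear equation which converges to the linearized one. It is much larger than $\ell$, so its normal component is independent of the chart up to a factor $1+o(1)$. By Harnack's inequality, this gap divided by its value at $p_j$ converges to a positive Jacobi field on $\Sigma$. Hence $\Sigma$ is stable.

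Otherwise, again by Harnack's inequality, each compact piece of $\Sigma$ has a tubular neighbourhood containing only one sheet. We use inner variations as in \cite{Le}. By \eqref{micro} and \eqref{expo}, both terms of \eqref{Eu}, suitably normalized, converge there to $\frac12dm$. If $\Phi_\sigma$ is the flow of a vector field $\mathsf X$ supported in this neighbourhood, the energy of $u\circ\Phi_\sigma^{-1}$ converges in $C^2$ with respect to $\sigma$ to $\frac12\int_\Sigma(\alpha_\sigma+\beta_\sigma)dm$, where
\[
\alpha_\sigma=\varrho\,|D\Phi_\sigma^{-T}\nu|^2\det D\Phi_\sigma,\qquad\beta_\sigma=\varrho^2\det D\Phi_\sigma,\qquad\varrho=\frac{t\circ\Phi_\sigma}t
\]
($\varrho=1$ in the unweighted case). The weighted area of $\Phi_\sigma(\Sigma)$ is $\int\sqrt{\alpha_\sigma\beta_\sigma}\,dm$. Given $\mathsf X=g\nu$ on $\Sigma$, we choose $\nu\cdot\partial_\nu\mathsf X$ so that $\dot\alpha_0=\dot\beta_0$. The two integrals then agree to second order in $\sigma$, and the stability of $u$ implies that of $\Sigma$.

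\emph{Step 2.} The largest admissible radius $r(p)$ is at least $ct$ for $t$ large. If not, the usual point selection gives $p_j$ with $t(p_j)\to\infty$, $r_j=r(p_j)=o(t(p_j))$, and $r\geq r_j/2$ on $Z\cap B_{jr_j}(p_j)$. By Step 1 and Theorem B, all the limits at scale $r_j$ are hyperplanes. They cannot cross, so they are parallel. Then $2r_j$ is admissible at $p_j$, a contradiction.

\emph{Step 3.} We now use at each $p$ a chart of radius $r=ct$. Let $d(p)$ be the smallest of $r/2$ and of the gaps $|\hat f_{i\pm1}-\hat f_i|(0)$, where $i$ is the sheet through $p$. Then $d\geq t^{-1/2}$ by Lemma \ref{approx}, and (i), (ii) follow from Step 1. The last assertion of (i) is the strong maximum principle for ordered graphs. In (iii), the number of sheets in each chart is bounded.
\end{proof}

\section{Stable hypersurfaces for the weighted area}\label{s3}

A leaf is \emph{flat} if it is a vertical half-hyperplane. This is the case as soon as $v=0$ on an open set. Indeed $v\equiv0$ by analyticity, so $|A|$ is constant along vertical lines, while $|A|\leq C_0/t$. For a small constant $\epsilon_1$ to be fixed in Lemma \ref{end}, we call a point \emph{curved} if $|v|\geq\epsilon_1$.

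\begin{theorem}\label{geom}
Let $\Sigma$ be a leaf which is not flat.
\begin{itemize}
\item[(i)] For every large $R$ there is a curved point $q_R$ with $t(q_R)\geq R/C$ and $|q_R|\leq CR$.
\item[(ii)] $\Sigma$ meets every vertical hyperplane.
\item[(iii)] There is no $\phi>0$ with $J\phi=0$ such that $\phi\geq ct^{-\kappa}$ at all curved points, where $c>0$ and $\kappa\leq\frac12$.
\item[(iv)] If $\nu_7\geq0$, then $R^{-15/2}m(\Sigma\cap K_R)$ is unbounded as $R\to\infty$, where $K_R=\{R/2\leq t\leq4R,\ |x'|\leq6R\}$.
\end{itemize}
\end{theorem}

In this section integrals are taken with respect to $m$, $\Div_m$ is the corresponding divergence, and $B_R$ is the Euclidean ball centred at the origin. Unless otherwise stated, distances on a leaf are intrinsic and hyperbolic. Leaves have bounded geometry in this metric, which has the following consequences. Rescaled pointed leaves subconverge smoothly to a leaf. Positive solutions of $J\phi=0$ or $\D\phi=0$ satisfy $t|\nabla\log\phi|\leq C$. The Omori-Yau maximum principle holds for $t^2\D$. Finally there are compactly supported cutoffs tending to $1$ with $t|\nabla\zeta|\to0$ uniformly, so that any $g$ with $\int g^2/t^2<\infty$ may be used as a test function.

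From $\nabla v=A\tau$, $\nabla\tau=-vA$ and \eqref{leaf} we get, for $i\geq2$,
\begin{equation}\label{id1}
\D x_i=0,\qquad J\nu_i=0,\qquad Jv=\frac{av}{t^2},\qquad\Div_m(t^{\beta}\tau)=(a+\beta|\tau|^2)t^{\beta-1}.
\end{equation}
In particular
\begin{equation}\label{id2}
\D t^{-1/2}\leq0,\qquad\D(5t^2-|x'|^2)\geq3,\qquad\D|x|^2=15.
\end{equation}
Let $W=\nabla(v/t)=t^{-1}(A-v/t)\tau$. Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$ and the formula $\nabla^2v=\nabla_\tau A-vA^2$ give
\begin{equation}\label{id3}
JA=\frac at(\tau\otimes W+W\otimes\tau),\qquad J\Big(\frac vt\Big)=-\frac2t\,\tau\cdot W .
\end{equation}

\begin{lemma}\label{hardy}
{\rm(a)} Let $U$ be a union of components of $\Sigma\cap\{t>t_0\}$, $t_0\geq0$, and let $0\leq\beta\leq\frac14$. If the left hand side is finite,
\[
\int_Ug^2t^{-2-\beta}\leq64\int_U(\tau\cdot\nabla g)^2t^{-\beta}.
\]
{\rm(b)} If $m(\Sigma\cap K_R)<\infty$, then $\Sigma$ is properly immersed in $B_R\cap\{t>0\}$, and
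\[
m(\Sigma\cap B_R)+R^2\int_{\Sigma\cap B_{R/2}}t^{-2}\leq Cm(\Sigma\cap K_R).
\]
\end{lemma}

\begin{proof}
(a) Integrate $\Div_m(t^{-1-\beta}\tau)\geq\frac14t^{-2-\beta}$ against $g^2$. The boundary term at $t=t_0$ has the favourable sign.

(b) By bounded geometry, $\Sigma'=\Sigma\cap\{R\leq t\leq2R,\ |x'|\leq5R\}$ is compact. The function $\psi=5R^2+5t^2-|x'|^2-\delta t^{-1/2}$ satisfies $\D\psi\geq3$. On $\{\psi\geq0,\ t\leq2R\}$ we have $|x'|\leq5R$, and $t$ is bounded below. By the maximum principle, from any point we can increase $\psi$ by $ct^2$ with a step of length $\frac12$. So every point of $\{\psi\geq0,\ t\leq2R\}$ is a bounded number of steps away from $\Sigma'$, and this set is compact. If $\theta(t)$ is a cutoff between $R$ and $2R$, then
\[
3m(\{\psi>0,\ t<R\})\leq\int\psi^+\D\theta\leq Cm(\Sigma').
\]
Let $\delta\to0$. The bound for $\int t^{-2}$ follows from (a), with $g$ a cutoff and $t_0\to0$.
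\end{proof}

When $t^{-2}$ is integrable on bounded sets, cutoffs near $\{t=0\}$ have vanishing Dirichlet energy. We shall use this without further comment. In the next lemma $\|A\|$ is the operator norm.

\begin{lemma}\label{sub}
For every $\kappa\in[0,\frac12]$ there are $\Lambda,c,k_0>0$ such that $G=(t^2\|A\|^2+\Lambda v^2)^{1/2}$ satisfies
\[
J\big(t^{-\kappa}(G-k)\big)\geq c\,t^{-\kappa-2}G\qquad\text{on }\{G>0\},\quad\forall k\in[0,k_0],
\]
in the barrier sense, and hence weakly.
\end{lemma}

\begin{proof}
Since $t^{\kappa+2}Jt^{-\kappa}\leq\omega^2\leq CG$, it suffices to treat $k=0$. We work at a point with $t=1$, in a frame $(e_j)$ which diagonalizes $A$. Reversing the orientation if necessary, the eigenvalues satisfy $\lambda_1\geq|\lambda_j|$. The expressions below are homogeneous in $(A,\nabla A,v)$ for fixed $\tau$, and we only use $|\tau|\leq1$. So we may normalize $\lambda_1=1$, and then $|v|\leq4$. Set
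\[
\alpha=1-\kappa,\quad\sigma=\alpha(\alpha+\tfrac12),\quad p=\nabla A_{11},\quad q=p_1+aW_1,\quad K=3+\tfrac34v^+.
\]
Note that $W_j=(\lambda_j-v)\tau_j$ and $\sigma+2\kappa\geq\frac{23}{16}$.

A lower barrier for $\|A\|$ is $A(E,E)/|E|^2$, where $E=e_1+\sum_{j\geq2}\sum_k\Gamma_{kj}\xi_ke_j$ in normal coordinates $\xi$ and a radially parallel frame. Its gradient is $p$, and its Laplacian is
\[
\Delta A_{11}+\sum_{j\geq2}\sum_k\big(4\Gamma_{kj}\nabla_kA_{1j}-2(1-\lambda_j)\Gamma_{kj}^2\big).
\]
By the Codazzi equations, $\nabla_1A_{1j}=p_j$ and $\sum_{j\geq2}\nabla_jA_{1j}=-q$. Also $1-\lambda_j\leq2$ and $\sum_{j\geq2}(1-\lambda_j)\leq2K$. We take $\Gamma_{1j}=p_j/2$, $\Gamma_{jj}=-q/(2K)$, and the other entries zero. The double sum is then at least $\sum_{j\geq2}p_j^2+q^2/K$. Writing $t^{-\kappa}G=t^\alpha(\|A\|^2+\Lambda v^2/t^2)^{1/2}$ and using \eqref{id3}, we obtain
\begin{align*}
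G\,J(t^{-\kappa}G)\geq{}&\big(\alpha a(1-|\tau|^2)+\sigma|\tau|^2\big)G^2+3\tau_1W_1+\sum_{j\geq2}p_j^2+\frac{q^2}K\\
&+2\alpha\,p\cdot\tau-2\kappa\Lambda v\,\tau\cdot W+\frac\Lambda{G^2}(W_1-vp_1)^2 .
\end{align*}
The minimum over $p$ is $\alpha a(1-|\tau|^2)G^2+\sum_jR_j\tau_j^2$, where for $j\geq2$
\[
R_j=\sigma G^2-\alpha^2-2\kappa\Lambda v(\lambda_j-v)\geq\tfrac14-\tfrac{16}{23}\Lambda\kappa^2,
\]
and $R_1=E_1+E_2$ with
\begin{gather*}
E_1=\sigma+3\kappa(1-v)-\alpha^2K+\Lambda\big((\sigma+2\kappa)v^2-2\kappa v\big),\\
E_2=\frac{M^2}{\Lambda^{-1}+(1+K)v^2},\qquad M=(1-v)(1+av)+\alpha Kv.
\end{gather*}
We choose $\Lambda=1/(3\kappa^2)$ if $\kappa>0$, and $\Lambda=200$ if $\kappa=0$. Then $R_j\geq c$ for $j\geq2$, and it remains to check that $R_1>0$ for $|v|\leq4$. We use $\sigma+3\kappa-3\alpha^2\geq-\frac32+\frac{11}2\kappa$.

\emph{Case $\kappa=0$.} Here $E_1\geq-\frac32-\frac34|v|+300v^2$, which is positive for $|v|\geq0.1$. For $|v|\leq0.1$ we have $E_1\geq-1.6$ and $M\geq0.63$, so $E_2\geq8$.

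\emph{Case $\kappa>0$, $v\leq0$.} Here $M\geq1-\frac72|v|-\frac32v^2$ and
\[
E_1\geq-\tfrac32+\tfrac{11}2\kappa+\tfrac{2|v|}{3\kappa}\geq-\tfrac32+2\sqrt{11|v|/3}.
\]
If $E_1\leq0$, then $\kappa\leq\frac3{11}$ and $|v|\leq0.154$. For $|v|\leq0.07$ we get $E_2\geq2$. For $|v|\geq0.07$ we get $E_1\geq-0.5$ and $E_2\geq0.55$.

\emph{Case $\kappa>0$, $v\geq0$.} Let $\varsigma=v/\kappa$. Since $3\kappa+\frac34\alpha^2\leq\frac{27}{16}$,
\[
E_1\geq(1-2\kappa)\big(\tfrac{23}{48}\varsigma^2-\tfrac23\varsigma-\tfrac32\big)+2\kappa\big(\tfrac{23}{48}\varsigma^2-\tfrac{145}{96}\varsigma+\tfrac54\big).
\]
The second quadratic is always positive. The first is larger than $-\frac74$, and is positive for $\varsigma\geq2.6$. So we may assume $\varsigma\leq2.6$, hence $v\leq1.3$ and $1+K\leq5$, and it suffices to prove
\[
M^2\geq\tfrac74(1-2\kappa)(3\kappa^2+5v^2).
\]
Now $M\geq1+2v-\frac98v^2$ and $(1-2\kappa)\kappa^2\leq\frac1{27}$. For $v\leq0.4$ the right hand side is at most $\frac74(\frac19+5v^2)\leq1+3v\leq M^2$. For $v\geq0.4$ it is at most $\frac7{108}(3+5\varsigma^2)<2.4$, while $M\geq1.6$.
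\end{proof}

\begin{lemma}\label{harm}
If $\D f=0$ on $\Sigma\cap B_{3R}$, then
$\int_{\Sigma\cap B_{2R}}|\nabla f|^2t^{-2}\leq CR^{-2}\int_{\Sigma\cap B_{3R}}|\nabla f|^2$.
\end{lemma}

\begin{proof}
Assume that the right hand side is finite. Write $\nabla f=Fe$ with $F\geq0$, $|e|=1$, and $b=tA(e,e)$. Let $\zeta$ be a cutoff between $B_{2R}$ and $B_{3R}$, $\rho=\min(1,t/t_1)$, and $\beta=t\rho'/\rho\in\{0,1\}$. Set $\langle g\rangle=\int gF^2\rho^2\zeta^2t^{-2}$, so that $\langle1\rangle<\infty$, and let
\[
\mathrm{Err}=\int F^2\rho^2\big(|\nabla\zeta|^2+\zeta|\nabla\zeta|/t\big).
\]
Bochner's formula and the Gauss equation give $F\D F\geq-|A\nabla f|^2+a(\tau\cdot\nabla f)^2/t^2$. Stability with $F\rho\zeta$ therefore yields
\[
\big\langle\omega^2-t^2|Ae|^2+a(\tau\cdot e)^2-\beta|\tau|^2\big\rangle\leq C\,\mathrm{Err}.
\]
Next we integrate the Pohozaev identity
\[
\Div_m\big(F^2\mathsf X-2(\mathsf X\cdot\nabla f)\nabla f\big)=F^2\Div_m\mathsf X-2\nabla\mathsf X(\nabla f,\nabla f)
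\]
with $\mathsf X=\rho^2\zeta^2\tau/t$. This gives
\[
\big\langle a+(2\beta-1)\big(|\tau|^2-2(\tau\cdot e)^2\big)+2vb\big\rangle\leq C\,\mathrm{Err}.
\]
We add $\vartheta=0.41$ times the second inequality to the first. The trace condition implies $\omega^2-t^2|Ae|^2\geq av^2+\frac15(b+av)^2$. Minimizing over $b$, we see that the resulting integrand is at least
\[
\tfrac32\vartheta-(1-\vartheta)|\tau|^2-\big(5\vartheta^2+3\vartheta-\tfrac32\big)v^2\geq0.025 .
\]
Hence $\langle1\rangle\leq C\int F^2|\nabla\zeta|^2$, and we let $t_1\to0$.
\end{proof}

The second step of the next proof adapts the argument of Cao, Shen and Zhu \cite{CSZ}, by which a stable minimal hypersurface has only one end. Here the ends are not separated by a compact set.

\begin{lemma}\label{end}
There is $\epsilon_1>0$ such that a leaf is flat if $|v|\leq\epsilon_1$ on some component of $\Sigma\cap\{t>t_0\}$, $t_0>0$.
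\end{lemma}

\begin{proof}
\emph{Step 1.} Let $t_0=\frac12$, and let $\E$ be the part of the component where $t>1$. The flow of $\tau/|\tau|^2$ identifies all the slices $\E_t$ of the component, so these and $\E$ are connected. By compactness, $\omega\leq\delta$ on $\E$, where $\delta\to0$ as $\epsilon_1\to0$. The flow from $\E_1$ to $\E_t$ distorts lengths by at most $t^{C\delta}$, and moves $x'$ by at most $C\delta t$.

Take two points of $\E_1$ at Euclidean distance at most $R\geq1$. Let $l(t)$ be the infimum of the Euclidean lengths of paths in $\E_t$ joining their images. Then $l(t)/t$ decreases to $0$. If $l(t)=t$, the images are at least $t/2$ apart, because $\E_t$ has curvature at most $C\delta/t$. This forces $t\leq4R$. Hence $l(4R)\leq4R$. It follows that $\E\cap B_R$ is swept out by the flow lines through one nearly flat disc of radius $CR$, and so $m(\E\cap B_R)\leq CR^8$ for $R\geq1$.

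\emph{Step 2.} We claim that $\Sigma\cap\{t>1\}=\E$. Define
\[
e(R)=\inf_\chi\ \int_{\Sigma\cap B_R}|\nabla\chi|^2+\one_{\{t>1\}}\frac{(\chi-\one_\E)^2}{t^2}.
\]
The choice $\chi=\one_\E\min(t-1,1)$ gives $e(R)\leq CR^8$. If the claim fails, then $e(R)>0$ for large $R$, since $\Sigma$ is connected. Take $\chi$ with energy at most $2e(3R)$ on $B_{3R}$. Let $f=\chi+g$ be its $\D$-harmonic replacement, where $g$ belongs to the completion of $C_0^\infty(\Sigma\cap B_{3R})$ for the Dirichlet norm. By Lemma \ref{hardy} (a), $f$ has energy at most $Ce(3R)$. Lemma \ref{harm} gives
\[
\int_{\Sigma\cap B_{2R}}|\nabla f|^2t^{-2}\leq CR^{-2}e(3R).
\]
Apply Lemma \ref{hardy} (a) on $\{t>1\}$, with $\beta=\frac14$, to $(f-\one_\E)\zeta$, where $\zeta$ is a cutoff between $B_R$ and $B_{2R}$. As $t^{-1/4}\leq CR^{7/4}t^{-2}$ on $B_{2R}$, we find
\[
\int_{\Sigma\cap B_R\cap\{1<t<2\}}(f-\one_\E)^2\leq CR^{-1/4}e(3R).
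\]
The competitor $f-\min((t-1)^+,1)(f-\one_\E)$ now shows that $e(R)\leq CR^{-1/4}e(3R)$. This is incompatible with polynomial growth, and the claim follows.

\emph{Step 3.} By Lemma \ref{hardy} (b), $\int_{\Sigma\cap B_R}t^{-2}$ grows polynomially. Take $G$ from Lemma \ref{sub} with $\kappa=0$, and $k\in(0,k_0]$ so small that $G\leq k$ implies $\omega\leq1$. For $\epsilon_1$ small, $\Psi=(G-k)^+$ is supported in $\{t\leq1\}$. Stability with $\Psi\zeta$, $\zeta=e^{-|x'|/R}$, gives
\[
c\int\Psi^2\zeta^2t^{-2}\leq R^{-2}\int\Psi^2\zeta^2 .
\]
So $\Psi\equiv0$, and $\omega\leq1$ on $\Sigma$. Then $t^2\D v^2\geq v^2$ by \eqref{id1}, and $v\equiv0$ by the Omori-Yau principle.
\end{proof}

In particular a leaf without curved points is flat. By compactness,
\begin{equation}\label{near}
\text{a point where $\omega\geq\delta>0$ lies within distance $L(\delta)$ of a curved point.}
\end{equation}

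\begin{lemma}\label{up}
There is $L$ with the following property. If $q$ is joined to a curved point by a path in $\Sigma\cap\{t\leq t(q),\ |x'-x'(q)|\leq6t(q)\}$, then $q$ lies within distance $L$ of a curved point.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\Sigma_j,q_j)$, rescaled at $q_j$, which converge to a flat leaf. Choose $\delta_j\to0$ so slowly that $\Sigma_j$ contains a graph $\Gamma_j\ni q_j$ over $\{\delta_j/2\leq t\leq3,\ |x'|\leq3/\delta_j\}$ in the limit hyperplane, whose $C^1$ norm tends to $0$. Let $\psi_j=t-\delta_j(|x'|-6)^+$, and let $U_\sigma$ be the component of $\Sigma_j\cap\{\psi_j>\sigma,\ t<2\}$ containing $q_j$. Then $U_{\delta_j}\subset\Gamma_j$, while $U_\sigma$ contains a curved point for small $\sigma>0$. Let $\sigma_j>0$ be the infimum of those $\sigma$ for which it does not, and set $U=U_{\sigma_j}$.

Where $|v|\leq\epsilon_1$, the function $\psi_j$ increases along the flow of $\tau/|\tau|^2$ at a rate at least $\frac12$. Hence flow lines starting in $U$ stay in $U$ until $t=2$. It follows that $U\cap\{t\geq\delta_j\}$ is connected, and so it is contained in $\Gamma_j$. Moreover $U$ contains a point $p_j$ with $|v|\geq\epsilon_1/2$. Otherwise $|v|<\epsilon_1$ on a uniform neighbourhood of $U$, and the flow shows that this neighbourhood contains $U_\sigma$ for some $\sigma<\sigma_j$. Necessarily $t(p_j)<\delta_j$.

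Rescale at $p_j$ and pass to the limit. The rescaled functions $\psi_j-\psi_j(p_j)$ converge to $t-1$. So the component of $\{t>1\}$ entered by the flow line from the base point is a limit of subsets of $U$, and $|v|\leq\epsilon_1$ on it. By Lemma \ref{end} the limit is flat, although $|v|\geq\epsilon_1/2$ at the base point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Fix a curved point $p$ and rescale at $p$. Let $\phi>0$ solve $\D\phi=0$ or $J\phi=0$. We first show that for $R\geq2$ there is a curved point $q_R$ with
\begin{equation}\label{climb}
t(q_R)\geq R/C,\qquad|q_R|\leq CR,\qquad\phi(q_R)\leq C\phi(p).
\end{equation}
By \eqref{id2}, $\psi=\phi/\phi(p)+t^{-1/2}+R^{-2}(|x'|^2-5t^2)$ satisfies $\D\psi\leq-3R^{-2}$. Where $\psi<3$ and $t\leq R$, we have $\phi\leq8\phi(p)$, $t\geq\frac1{64}$ and $|x'|\leq3R$. By the Omori-Yau principle, the component of $\{\psi<3\}$ containing $p$ cannot lie in $\{t<R\}$. Lemma \ref{up} and Harnack's inequality now give \eqref{climb}.

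(i) Take $\phi=1$.

(ii) If $\Sigma$ misses a vertical hyperplane, let $\phi$ be the Euclidean distance to it. Rescaling at $q_R$, we obtain a leaf which touches a vertical hyperplane from one side at a curved point. This is impossible, since $v=0$ at such a contact.

(iii) For $\kappa<0$ this follows from \eqref{climb}. For $0\leq\kappa\leq\frac12$, consider $Q=t^{-\kappa}(G-k)^+/\phi$, with $G$ as in Lemma \ref{sub} and $k>0$ small. It is positive at $p$, and it is bounded by \eqref{near} and Harnack's inequality. For the same reason, $G-k$ stays away from $0$ along a maximizing sequence. We rescale along this sequence and normalize $\phi$. On the limit leaf, $Q$ attains a positive maximum, which contradicts Lemma \ref{sub}.

(iv) Suppose the contrary, and let $N=\frac{15}2$. By Lemma \ref{hardy} (b), $m(\Sigma\cap B_R)\leq CR^N$ for large $R$. Integrating
\[
\Div_m(|x|^{-N}x^\top)=N|x|^{-N-2}(x\cdot\nu)^2
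\]
shows that the right hand side is integrable on $\{|x|>1\}$. Hence a limit $\mathcal C$ of $(\Sigma/R,q_R/R)$ satisfies $x\cdot\nu=0$. So $\mathcal C$ is a cone, it is not flat, and it has the same area bound. In particular $t^{-2}$ is integrable on its bounded subsets.

Either $\nu_7>0$ or $\nu_7\equiv0$ on $\mathcal C$. In the first case, multiply $\D\log\nu_7=-\omega^2/t^2-|\nabla\log\nu_7|^2$ by $\theta(|x|)\zeta^2$, where $\theta\geq0$ has compact support and $\zeta$ is a cutoff near $\{t=0\}$. As $\nu_7$ is constant along rays, we get $\int\theta\zeta^2\omega^2/t^2\leq\int\theta|\nabla\zeta|^2\to0$, so that $\mathcal C$ is flat. In the second case $\mathcal C=\mathcal C'\times\R$, where $\mathcal C'$ is a stable cone of dimension $5$. The formulas \eqref{id1}, \eqref{id3} and Lemma \ref{hardy} (a) hold on $\mathcal C'$, where we now work.

Let $S=\omega/t$. We claim that $S^2/t^2$ is integrable on bounded sets. Stability with $v\eta$ (a test function used in a similar way in \cite{CR}) gives $a\int v^2\eta^2/t^2\leq\int v^2|\nabla\eta|^2$. Take $\eta=\zeta/(t+t_1)$, with $\zeta$ a Euclidean cutoff. Since $a>1$, letting $t_1\to0$ shows that $\int v^2\zeta^2t^{-4}<\infty$. By interior estimates for the linear equation satisfied by $v$, the tensor $\nabla_\tau A=\nabla^2v+vA^2$ is square integrable on bounded sets. Lemma \ref{hardy} (a) for $|A|\zeta$, with $t_0\to0$, proves the claim.

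We conclude as in \cite{Si,Di}. By \eqref{id3}, $\frac12\D S^2+S^4=|\nabla A|^2+3a|W|^2$. On a cone, with $r=|x|$, we have $|\nabla A|^2\geq|\nabla|A||^2+2|A|^2/r^2$ and $|W|\geq|v|/(tr)$. Therefore $S\,JS\geq2S^2/r^2$. By the claim, $S\zeta(r)$ is an admissible test function. As $S\not\equiv0$, we obtain
\[
2\int_0^\infty\zeta^2r^{3/2}dr\leq\int_0^\infty\zeta'^2r^{7/2}dr,\qquad\forall\zeta\in C_0^\infty(0,\infty).
\]
This is false, because the best constant in this Hardy inequality is $\frac{25}{16}<2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that all the leaves given by Theorem \ref{limits} are flat. A linearization then provides a rate of decay, from which (i) follows. Statement (ii) is obtained by the sliding method, as in \cite{BHM}, and (iii) by a compactness argument for the linearized equation.

\begin{lemma}\label{noncollapse}
We have $d\geq ct$ on $Z^*=Z\cap\{t>T,\ |v|\geq\epsilon_1/2\}$.
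\end{lemma}

\begin{proof}
Suppose that $t/d\to\infty$ along a sequence $\bar p_j\in Z^*$, and let $\bar t_j=t(\bar p_j)$. Set
\[
F_j(t)=t\big(1+(t/\bar t_j)^{\sigma_j}\big)^{-3/(2\sigma_j)},
\]
where $\sigma_j\to0$ so slowly that $F_j(\bar t_j)/d(\bar p_j)\to\infty$. Since $F_j\leq C_jt^{-1/2}$ and $d\geq t^{-1/2}$, the function $F_j/d$ is bounded on $Z^*$. Choose $p_j\in Z^*$ where it exceeds half of its supremum. As $F_j\leq t$, we have $d(p_j)/t(p_j)\to0$, and hence $t_j=t(p_j)\to\infty$.

The function $tF_j'/F_j$ takes values in $[-\frac12,1]$, and its derivative with respect to $\log t$ is $O(\sigma_j)$. Hence, along a subsequence, $F_j(t_jt)/F_j(t_j)\to t^{-\kappa}$ with $-1\leq\kappa\leq\frac12$. Theorem \ref{limits} now gives a leaf which is not flat, and a positive Jacobi field with $\phi\geq ct^{-\kappa}$ at all its curved points. This contradicts Theorem \ref{geom} (iii).
\end{proof}

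\begin{lemma}\label{flat}
Every leaf given by Theorem \ref{limits} is flat.
\end{lemma}

\begin{proof}
Consider rescalings $Z_j$ at points $p_j\in Z^*$ with $t(p_j)\to\infty$. The leaf through the base point is not flat, so by Theorem \ref{geom} (ii) it meets every vertical hyperplane. By Theorem \ref{limits} (i), no leaf obtained from $Z_j$ is flat. Each of them thus contains a curved point. By Lemma \ref{noncollapse} and Theorem \ref{limits} (ii), $d/t$ is bounded below on compact sets, and so the areas of $Z_j$ are locally bounded. Since the sequence was arbitrary, for each compact $K\subset\{t>0\}$ there is $C_K$ such that the rescaling of $Z$ at any $p\in Z^*$ with $t(p)\geq C_K$ has area at most $C_K$ in $K$.

Let $\Sigma$ be a limit leaf which is not flat. The points $q_R$ of Theorem \ref{geom} (i) are limits of points of $Z^*$. Hence $m(\Sigma\cap K_R)\leq CR^{15/2}$ for large $R$, contrary to Theorem \ref{geom} (iv).
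\end{proof}

\begin{lemma}\label{nowall}
An entire solution with $y\geq0.95h$ in some half-space $\{t\geq T'\}$ is equal to $h$.
\end{lemma}

\begin{proof}
For $|k|\leq1$, the solution $h_k$ of the Painlev\'e O.D.E. asymptotic to $k\operatorname{Ai}$ at $+\infty$ is entire and depends continuously on $k$. We have $h_{\pm1}=\pm h$, and $h_k\to0$ at $-\infty$ if $|k|<1$ \cite{HM}. Let $k$ be the largest value with $h_k\leq y$, and suppose $k<1$. All the sets $\mathcal K(h_{k'},y)$ lie in $\{-T'\leq x_1\leq X\}$, so by Lemma \ref{comp} the infimum of $y-h_k$ on this slab is $0$. A limit of horizontal translates of $y$ then touches $h_k$, and hence equals $h_k$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of (i)]
By \eqref{micro} and Lemma \ref{nowall}, $Z$ contains points with arbitrarily large $t$. For $p\in Z$, let $\hat\omega(p)$ be the value of $\omega$ on the approximating graph $\hat f$, at the centre of the chart at $p$. By Lemma \ref{flat}, $\hat\omega=o(1)$. We claim that $\hat\omega\leq Ct^{-\beta}$, where $\beta=1+\gamma<\frac32$.

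If not, choose $p_j$ at which $\hat\omega\min(t,j)^\beta$ exceeds half of its supremum. These suprema tend to infinity. So $t_j=t(p_j)\to\infty$, and $\hat\omega(p_j)\geq t_j^{-\beta}$. After rescaling at $p_j$, the graphs in overlapping charts differ by $O(t_j^{-3/2})$, which is negligible compared with $\hat\omega(p_j)$. By \eqref{id1}, \eqref{id3} and interior estimates, the functions $(v,A)/\hat\omega(p_j)$ on these graphs converge to a nonzero pair $(\dot v,\dot A)$ on a vertical half-hyperplane, with
\[
\D\dot v=\frac{a\dot v}{t^2},\qquad\partial_t\dot A=\nabla^2\dot v,\qquad|\dot v|+t|\dot A|\leq C\max(1,t^{-\beta}).
\]
Comparison with the solutions $\delta(t+t^{-3/2})$, $\delta\to0$, gives $\dot v=0$. Then $\dot A$ is independent of $t$, so it vanishes too. This proves the claim.

By Lemma \ref{approx}, the sheet through $p$ lies within $Ct^{-\gamma}$ of a vertical hyperplane $\Pi_p$ in $B_{ct}(p)$, and their normals differ by $o(1)$. Follow the flow line of $\tau/|\tau|^2$ on $Z$ from $p$, and let $p_k$ be its point at depth $(1+c/2)^kt(p)$. The hyperplanes $\Pi_{p_k}$ and $\Pi_{p_{k+1}}$ differ by at most $Ct(p_k)^{-\gamma}$ on $B_{2t(p_k)}(p)$. So they converge to a vertical hyperplane $\Pi$, which is within $Ct(p)^{-\gamma}$ of $\Pi_p$ on $B_{t(p)}(p)$.

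Since $v=o(1)$, flow lines issued from nearby points remain on a common sheet of each chart. Hence $\Pi$ depends only on the component of $Z\cap\{t>T\}$ containing $p$, if $T$ is large. The projection of this component onto $\Pi\cap\{t>T\}$ is a proper local diffeomorphism, so the component is a graph. Distinct components do not meet, so their hyperplanes are parallel. If dummy variables were added, the walls are invariant in these directions, and $\n$ is orthogonal to them.
\end{proof}

From now on we rotate so that $x'\cdot\n=x_2$, and write $z=(x_3,\dots,x_7)$.

\begin{proof}[Proof of (ii)]
We may assume that $b_1=0$, and that $y>0$ on the side of the wall where $x_2$ is larger. By (i) and \eqref{expo}, $u\to\pm1$ uniformly on $\{\pm x_2\geq\delta\}$ as $t\to\infty$, for every $\delta>0$. By Lemma \ref{nowall}, applied to limits of translates, $y\to\pm h$ as $x_2\to\pm\infty$, uniformly in $z$ and locally uniformly in $x_1$. The same holds for $Y$, which is monotone.

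Let $Y_\sigma=Y(x_1,x_2+\sigma)$. For $\sigma\geq\sigma_0>0$, the sets $\mathcal K(y,Y_\sigma)$ lie in a fixed set $\{|x_1|+|x_2|\leq C(\sigma_0)\}$, and they are empty for $\sigma$ large. By Lemma \ref{comp}, $y\leq Y_\sigma$ for $\sigma$ large. Suppose that the least such $\sigma\geq0$ is positive. By the same lemma, a limit of translates of $y$ in $z$ touches $Y_\sigma$, and thus equals $Y_\sigma$. This is impossible, since their walls have different asymptotes. Hence $y\leq Y$, and in the same way $y\geq Y$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $D\geq10$ and $\psi=y_{x_k}$, where $k\geq3$. Both $\psi$ and $y_2=y_{x_2}$ solve the linearized equation. For a box $Q=\{R\leq t\leq2R,\ |x_2-b|\leq1,\ |z-z_0|\leq R\}$ with $R\geq T$, set $\|\psi\|_Q^2=R^{-15/2}\int_Q\psi^2dx$. By \eqref{expo}, $\|\psi\|_Q\leq C$.

\emph{Step 1.} For $t$ large, $y_2$ does not vanish where $|x_2-b_i|\leq0.1$. Indeed, let $p$ be a point with $x_2=b_i$ and depth $t$. In $B_1(p)$ we have $|y_2|\leq Ct$. The set $\{|u|\leq0.9\}$ lies in $\{|x_2-b_i|\leq0.01\}$, and on it $y_2\geq1$, up to a change of sign. Outside this set $t\leq x_1+6y^2\leq3t$. The maximum principle on each side gives
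\[
y_2\geq e^{-2\sqrt t(|x_2-b_i|+0.01)}-Cte^{-\sqrt t(1-|x-p|^2)/4},
\]
which is positive in $\overline{B_{0.1}(p)}$.

\emph{Step 2.} Consider boxes $Q_j$ with $R_j\to\infty$ and $\lambda_j=\|\psi\|_{Q_j}>0$. Assume that $\|\psi\|_Q\leq C\lambda_j\Theta(R/R_j)$ for all boxes, where $\Theta(t)$ is $t^{-1/4}$ or $\max(1,t^{-1/4})$. By Agmon's estimate, the part of $\int_Q\psi^2$ coming from points at distance at least $L\ell$ from $Z$, $L\ell\leq1$, is at most $Ce^{-cL}$ times the integral over a slightly larger box. So $Q_j$ approaches a wall, and the mass of $\psi^2$ concentrates where $w=\operatorname{artanh}u$ is bounded.

Near this wall, $\zeta_j=\psi/(\lambda_jy_2)$ solves $\Div(y_2^2\nabla\zeta_j)=0$. A cutoff in $x_2$ between the distances $0.05$ and $0.1$ produces only exponentially small errors. Thus Caccioppoli's inequality gives $\int y_2^2|\nabla\zeta_j|^2\leq CR_j^{11/2}$ near the wall, on boxes of size comparable to $R_j$.

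We use the coordinates $(t/R_j,(z-z_{0,j})/R_j,w)$. Where $w$ is bounded, its level sets are graphs $x_2=F(t,z,w)$ with slope $o(1)$ in $(t,z)$, and the measure $R_j^{-15/2}y_2^2dx$ converges to a multiple of $t^{3/2}\cosh^{-4}w\,dt\,dz\,dw$. Hence $\zeta_j$ is bounded in $H^1_{\rm loc}$ and $\partial_w\zeta_j\to0$. A subsequence converges in $L^2_{\rm loc}$ to a function $\zeta(t,z)\not\equiv0$. Testing the equation with functions of $(t,z)$, we obtain $\D\zeta=0$. Interior estimates give $|\zeta|\leq C\Theta(t)$.

\emph{Step 3.} We claim that $\sup_QR^{1/4}\|\psi\|_Q<\infty$. Otherwise we apply Step 2 to boxes which nearly maximize $\min(R,j)^{1/4}\|\psi\|_Q$. For these, $\lambda_j\geq R_j^{-1/4}$. But $\psi/y_2=-F_{x_k}$ and $|F-b_i|\leq1$. So $\zeta_j=O(1/(\lambda_jR_j))$ in the sense of distributions, which contradicts $\zeta\not\equiv0$.

\emph{Step 4.} Suppose that (iii) fails for a sequence of solutions with $D\to\infty$. We multiply $\psi\not\equiv0$ by a constant so that
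\[
\sup_{t\leq2T}|\psi|+\sup_QR^{1/4}\|\psi\|_Q=1 .
\]
If $R^{1/4}\|\psi\|_Q\geq\frac14$ for boxes with $R\to\infty$, Step 2 gives $\zeta\not\equiv0$ with $|\zeta|\leq Ct^{-1/4}$. Comparison with $\delta(1+t^{-1/2})$ excludes this. Since $\psi$ decays uniformly as $x_1\to+\infty$, we conclude that $|\psi|\geq c$ at points with bounded $x_1$. After horizontal translations, the solutions converge to a solution with at most one wall. By Lemma \ref{nowall} and (ii), we may assume that it is $\pm h$ or $\pm Y$. The functions $\psi$ converge to a solution $\psi\not\equiv0$ of the corresponding linearized equation, with the same bounds. For $\pm h$ this contradicts \eqref{V}.

For $\pm Y$, stability in the plane gives $\int|\nabla_z(\psi\eta)|^2\leq\int\psi^2|\nabla\eta|^2$, and the same for every derivative of $\psi$ in $z$. Iterating, and using the polynomial growth, we see that $\psi$ is a polynomial in $z$. Being bounded for $t\leq2T$, it is independent of $z$. The bounds on the boxes give $\int\psi^2e^{-|x|/R}\leq CR^2$ on each planar strip $\{|x_2|\leq C\}$. Outside a wide strip $x_1+6Y^2\geq V$, so by \eqref{V} the same bound holds on $\R^2$. The Liouville theorem of Berestycki, Caffarelli and Nirenberg (cf. \cite{AC}) states that a solution of $\Div(Y_{x_2}^2\nabla\zeta)=0$ with $\int_{B_R}(Y_{x_2}\zeta)^2\leq CR^2$ is constant. Thus $\psi=cY_{x_2}$. As $\|Y_{x_2}\|_Q$ does not decay along the wall, $c=0$. This contradiction completes the proof of Theorem \ref{main}.
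\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By Theorem \ref{main}, it suffices to exclude two adjacent walls. Say that $u<0$ between them. Over the box $\{R<t<2R,\ |z|<R\}$, $z\in\R^{n-1}$, let $\Omega$ be the region between these walls together with the two adjoining layers where $0\leq u<\frac12$. In $\Omega$ we replace $u$ by $(1-\zeta)u+\zeta\max(|u|,\frac12)$, where $\zeta(t,z)$ is a cutoff equal to $1$ at distance more than $1$ from the boundary of the box. Where $\zeta=1$, the energy \eqref{Eu} decreases by at least $cR^{n+3/2}$, by \eqref{micro}. Elsewhere it increases by at most $CR^{n+1}$, since $\Omega$ has bounded width. For large $R$ this contradicts minimality.

(b) If $\n$ is not orthogonal to the $x_{n+1}$ axis, every line parallel to this axis in $\{t>T\}$ meets every wall. Since $y$ vanishes at most once on such a line, there is only one wall, and (ii) applies. If $\n$ is orthogonal to this axis, then by (i) both limits of $y$ have zeros at every depth $t>T$.
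\end{proof}

\end{document}
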